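\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp R\'enyi entropy power inequalities of order less than one\\ and a criterion for the entropic central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain R\'enyi entropy power inequalities with the optimal constant for independent random vectors in $\R^d$ with arbitrary densities. For every order $r\in(\frac{d}{d+2},1)$, the inequality holds with the explicit constant $N_r(Z)/N_r(Y_r)$, where $Z$ is Gaussian and $Y_r$ is a Student vector with the same covariance, as soon as no summand carries more than a fixed fraction of the total entropy power. For $r$ in an interval above $\frac{d}{d+2}$ it holds with no restriction at all. At $r=\frac{d}{d+2}$ the best constant for $n$ summands is asymptotic to an explicit multiple of $(\log n)^{-2/d}$. We also give a necessary and sufficient condition for the convergence of R\'enyi entropies of order $r\in(0,1)$ in the Central Limit Theorem. Finally, we show that below order one a conjecture of Wang and Madiman is false for every $n\geq2$, but true asymptotically.
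\end{abstract}

\section{Introduction}

For a random vector $X$ in $\R^d$ with density $f$, the R\'enyi entropy and the R\'enyi entropy power of order $r\in(0,1)\cup(1,\infty)$ are
$$
h_r(X)=\frac{1}{1-r}\log\int_{\R^d}f(x)^r\,dx,\qquad N_r(X)=e^{2h_r(X)/d}.
$$
The orders $1$ and $\infty$ are defined by passing to the limit. In all our theorems the summands are assumed to have densities, and $Z$ denotes a standard Gaussian vector, with density $\phi$.

The Entropy Power Inequality (EPI) of Shannon \cite{Sha48} and Stam \cite{Sta59} is the case $r=c=1$ of the inequality
\begin{equation}\label{eq:epi}
N_r(X_1+\cdots+X_n)\geq c\sum_{i=1}^nN_r(X_i)
\end{equation}
for independent $X_1,\dots,X_n$. Bobkov and Chistyakov \cite{BC15} proved \eqref{eq:epi} for $r>1$ with $c=r^{1/(r-1)}/e$. Refinements and variants appear in \cite{RS16,BM17,Li18,Rio18}. For $r=\infty$ the best constant was found in \cite{BC14} on the line and by Madiman, Melbourne and Xu \cite{MMX17} in higher dimensions; see \cite{BRT26} for stability.

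Less is known for $r\in(0,1)$. Marsiglietti and Melbourne \cite{MM19} proved \eqref{eq:epi} for log-concave densities, and Li, Marsiglietti and Melbourne \cite{LMM19} extended this to $s$-concave densities. Both papers combine the sharp reverse Young inequality with a comparison of R\'enyi entropies which requires convexity. It is also shown in \cite{LMM19} that no constant $c>0$ works for all densities and all dimensions. The argument applies the Central Limit Theorem (CLT) to truncations of a density with finite covariance and infinite R\'enyi entropy.

Such densities do not exist when $r>d/(d+2)$. Throughout the paper we write
$$
a=\frac{1-r}{r},\qquad \nu=\frac1a-\frac d2,
$$
so that, for $r\in(0,1)$, we have $\nu>0$ exactly when $r>d/(d+2)$. In that case let $Y_r$ be the Student vector with density proportional to $(\nu+|x|^2/2)^{-1/(1-r)}$. It has identity covariance, and it maximizes $N_r$ among such vectors \cite{CHV03,LYZ07}. Sums of many copies of $Y_r$ show that the constant in \eqref{eq:epi} cannot exceed
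\begin{equation}\label{eq:const}
c_{r,d}=\frac{N_r(Z)}{N_r(Y_r)}=r^{-\frac1{1-r}}\left(\frac{a^{1/a}\,\nu^\nu\,\Gamma(1/a)}{\Gamma(\nu)}\right)^{2/d}.
\end{equation}
For instance, $c_{1/2,1}=2/\pi$. One has $c_{r,d}\to1$ as $r\to1$, and $c_{r,d}\to0$ as $r\to d/(d+2)$. Our main result establishes \eqref{eq:epi} with exactly this constant, without assumptions of convexity, symmetry or moments.

\begin{theorem}\label{thm:main}
Let $d\geq1$.
\begin{enumerate}
\item For every $r\in(\frac{d}{d+2},1)$ there is $\lambda=\lambda(r,d)>0$ such that
\begin{equation}\label{eq:sharp}
N_r(X_1+\cdots+X_n)\geq c_{r,d}\sum_{i=1}^nN_r(X_i)
\end{equation}
for all independent random vectors $X_1,\dots,X_n$ in $\R^d$ with $\max_iN_r(X_i)\leq\lambda\sum_iN_r(X_i)$.
\item There is $r_d\in(\frac{d}{d+2},1]$ such that, for $r\in(\frac{d}{d+2},r_d)$, inequality \eqref{eq:sharp} holds for all $n$ and all independent random vectors $X_1,\dots,X_n$ in $\R^d$.
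\end{enumerate}
In both statements the constant $c_{r,d}$ is best possible.
\end{theorem}

In particular, \eqref{eq:sharp} holds for any $n\geq1/\lambda$ summands of equal entropy. Since $N_r(X_1+\cdots+X_n)\geq\max_iN_r(X_i)$, inequality \eqref{eq:epi} always holds with $c=\min\{c_{r,d},\lambda\}$. We know of no earlier determination of the best constant in \eqref{eq:epi} for an order in $(0,1)$. The constant of \cite{MMX17} for $r=\infty$ and $d\geq2$ has the same form \eqref{eq:const}, with the uniform distribution on a ball in place of $Y_r$. We expect that one can take $r_d=1$, but we do not prove this. Our values of $\lambda$ and $r_d$ come from compactness and are not explicit.

A limit theorem alone would give \eqref{eq:sharp} only up to a factor $1-o(1)$. To remove the error we determine its sign. Near the Gaussian, the R\'enyi entropy of order $r<1$ of a sum increases with its fourth cumulant and with the tails of the summands. A summand whose variance is nearly minimal for its entropy must resemble $Y_r$, whose tails are heavier than Gaussian. Thus each summand contributes either a surplus of variance or a favorable second-order term.

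The next result describes how the inequality degenerates at the remaining orders.

\begin{theorem}\label{thm:critical}
Let $c_{r,d}(n)$ be the best constant in \eqref{eq:epi} for $n$ independent random vectors in $\R^d$.
\begin{enumerate}
\item If $r=d/(d+2)$, then
$$
\lim_{n\to\infty}(\log n)^{2/d}\,c_{r,d}(n)=\frac2d\Big(1+\frac2d\Big)^{1+d/2}\,\Gamma(d/2)^{2/d}.
$$
\item If $0<r<d/(d+2)$ and $\alpha=ad/2>1$, then $N_r(X_1+\cdots+X_n)^\alpha\geq c\sum_iN_r(X_i)^\alpha$ with $c=c(r,d)>0$, and $c_{r,d}(n)$ is of order $n^{1/\alpha-1}$.
\end{enumerate}
\end{theorem}

We now turn to the CLT itself. Let $X_1,X_2,\dots$ be i.i.d.\ centered random vectors with finite covariance matrix $\Sigma$, and let $Z_n=(X_1+\cdots+X_n)/\sqrt n$. Barron \cite{Bar86} proved that the Shannon entropy of $Z_n$ converges to the Gaussian entropy if it is finite for some $n$. The same is true for $r>1$, by \cite{BM18} on the line and \cite{LMM19} in $\R^d$. For $r\in(0,1)$, convergence was obtained in \cite{LMM19} for log-concave densities and for compactly supported radially decreasing densities. Here \emph{radially decreasing} means a non-increasing function of $|x|$. We give a complete characterization. Let $Q=[-\frac12,\frac12)^d$.

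\begin{theorem}\label{thm:clt}
Let $r\in(0,1)$. Then $h_r(Z_n)\to h_r(\Sigma^{1/2}Z)$ if and only if
\begin{equation}\label{eq:criterion}
\eps_n:=\sum_{k\in\Z^d\setminus\{0\}}\Big(n\,\PP\big(X_1/\sqrt n\in k+Q\big)\Big)^r\longrightarrow0.
\end{equation}
For $r>d/(d+2)$ this condition always holds. For $r\leq d/(d+2)$ it holds if $\EE|X_1|^p<\infty$ for some $p>ad$, or if $X_1$ has a radially decreasing density and $h_r(X_1)<\infty$. For every $r\leq d/(d+2)$ there is an example in which $h_r(Z_n)$ is finite for all $n$ and $\limsup_nh_r(Z_n)=\infty$.
\end{theorem}

Wang and Madiman \cite[Conjecture IV.3]{WM14} conjectured that, for $r>d/(d+2)$ and prescribed $h_r(X_i)$, the entropy of the sum is minimized by dilates of the maximum entropy vector, which for $r<1$ is $Y_r$. Jaye, Livshyts, Paouris and Pivovarov \cite{JLPP19} disproved this for $d=1$ and $r=n=2$. We settle the conjecture below order one.

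\begin{theorem}\label{thm:wm}
Let $r\in(\frac d{d+2},1)$, and let $Y^{(1)},Y^{(2)},\dots$ be independent copies of $Y_r$.
\begin{enumerate}
\item For every $n\geq2$ there are i.i.d.\ $X_1,\dots,X_n$ with $N_r(X_i)=N_r(Y_r)$ and $N_r(\sum_iX_i)<N_r(\sum_{i\le n}Y^{(i)})$.
\item If the $X_i$ are independent, $N_r(X_i)=t_iN_r(Y_r)$ and $\sum_it_i=1$, then
$$
N_r\Big(\sum_iX_i\Big)\geq(1-o(1))\,N_r\Big(\sum_i\sqrt{t_i}\,Y^{(i)}\Big)\qquad\text{as }\max_it_i\to0.
$$
\end{enumerate}
\end{theorem}

Section \ref{sec:clt} deals with the CLT and proves Theorem \ref{thm:clt}. Section \ref{sec:epi} contains the proofs of Theorems \ref{thm:main} and \ref{thm:critical}. Theorem \ref{thm:wm} is proved in Section \ref{sec:wm}.

\section{R\'enyi entropies of order $r\in(0,1)$ in the CLT}\label{sec:clt}

From now on $r\in(0,1)$. We write $B_L$ for the centered Euclidean ball of radius $L$, and $|E|$ for Lebesgue measure. For $f\geq0$ let $\|f\|_r=(\int f^r)^{1/r}$, so that $\|f\|_r=N_r(X)^{ad/2}$ when $f$ is the density of $X$. For non-negative functions $f_i,f$ and a finite positive measure $\mu$, the reverse Minkowski inequality gives
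\begin{equation}\label{eq:mink}
\Big\|\sum_if_i\Big\|_r\geq\sum_i\|f_i\|_r,\qquad \|f\star\mu\|_r\geq\mu(\R^d)\,\|f\|_r.
\end{equation}
For a positive function $K$ and a measurable set $E$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\int_Ef^r\leq\Big(\int_EfK\Big)^r\Big(\int_EK^{-1/a}\Big)^{1-r},
\end{equation}
with equality when $f$ is proportional to $K^{-1/(1-r)}$ on $E$.

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Let $\rho_n$ and $\phi_\Sigma$ be the densities of $Z_n$ and $\Sigma^{1/2}Z$. Prokhorov's local limit theorem states that $\|\rho_n-\phi_\Sigma\|_1\to0$ (see \cite{Pro52}, and \cite{BaC16} for $\R^d$). Since $|u^r-v^r|\leq|u-v|^r$, it follows from \eqref{eq:holder} that $\int_{B_M}\rho_n^r\to\int_{B_M}\phi_\Sigma^r$ for every $M$. Hence the entropies converge to the Gaussian value if and only if
\begin{equation}\label{eq:tails}
\lim_{M\to\infty}\limsup_{n\to\infty}\int_{|x|>M}\rho_n^r=0.
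\end{equation}
Write the law of $X_1/\sqrt n$ as $\mu_n+\mu_n'$, the sum of its restrictions to $Q$ and to the complement of $Q$. Since $\EE|X_1|^2<\infty$, we have $n\mu_n'(\R^d)\to0$.

\emph{Sufficiency.} For a finite measure $\mu$ put $[\mu]=\sum_{k\in\Z^d}\mu(k+Q)^r$. This quantity is subadditive, and $[n\mu_n']=\eps_n$. The sum of two lattice cubes meets at most $3^d$ lattice cubes, so $[\mu\star\mu']\leq3^d[\mu][\mu']$.

As $X_1$ is centered, $|\int x\,d\mu_n|=|\int x\,d\mu_n'|\leq2\EE|X_1|^2/n$. Taylor's formula then gives $\int e^{\theta\cdot x}d\mu_n\leq1+C/n$ for $\theta\in\{-1,1\}^d$. Consequently $\mu_n^{\star j}(k+Q)\leq Ce^{-|k|}$ and $[\mu_n^{\star j}]\leq C$ for $0\leq j\leq n$. We expand $(\mu_n+\mu_n')^{\star n}$ by the binomial formula, and use $\binom nj\le n^j/j!$ and $\int_{k+Q}\rho_n^r\leq(\int_{k+Q}\rho_n)^r$. This gives
$$
\int_{|x|>M}\rho_n^r\leq C\sum_{|k|>M-\sqrt d}e^{-r|k|}+C\sum_{j\geq1}\frac{(3^d\eps_n)^j}{(j!)^r}.
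$$
Thus \eqref{eq:criterion} implies \eqref{eq:tails}.

\emph{Necessity.} The measure $\mu_n^{\star(n-1)}$ differs from the law of $(X_1+\cdots+X_{n-1})/\sqrt n$ by a mass at most $n\mu_n'(\R^d)$. Its density therefore tends to $\phi_\Sigma$ in $L^1$, and the restriction $u_n$ of this density to $Q$ satisfies $\int u_n^r\geq c>0$ for large $n$. We have
$$
\rho_n\geq\sum_{k\neq0}u_n\star\big(n\mu_n'|_{k+Q}\big).
$$
The $k$-th term vanishes outside $k+2Q$, and each point lies in $2^d$ of these sets. By \eqref{eq:mink}, for every fixed $M$,
\begin{equation}\label{eq:necessity}
\int_{|x|>M}\rho_n^r\geq2^{-d}c\sum_{|k|>M+\sqrt d}\big(n\mu_n'(k+Q)\big)^r=2^{-d}c\,\eps_n-o(1).
\end{equation}
Since $c$ does not depend on $M$, \eqref{eq:tails} implies \eqref{eq:criterion}.

\emph{Cases in which the criterion holds.} Suppose that $\EE|X_1|^p<\infty$, where $p\geq2$ and $p>ad$. For $r>d/(d+2)$ one can take $p=2$. By H\"older's inequality,
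$$
\eps_n\leq\Big(\sum_{k\neq0}|k|^p\,n\mu_n'(k+Q)\Big)^r\Big(\sum_{k\neq0}|k|^{-p/a}\Big)^{1-r}\leq C\Big(\EE\big[|X_1|^p;|X_1|\geq\sqrt n/2\big]\Big)^r\to0.
$$
Suppose next that $X_1$ has a radially decreasing density $f$, and let $F$ be the density of $X_1/\sqrt n$. For $k\neq0$ and $x\in k+Q$ we have $|k|/2\leq|x|\leq2\sqrt d\,|k|$, and hence $\mu_n'(k+Q)\leq F(x/(4\sqrt d))$. Integrating the $r$-th power over $x\notin Q$ gives
$$
\eps_n\leq Cn^{r-d(1-r)/2}\int_{|x|\geq c\sqrt n}f^r.
$$
This tends to zero if $r\leq d/(d+2)$ and $\int f^r<\infty$.

\emph{The example.} Let $r\leq d/(d+2)$, so that $\sum_{k\neq0}|k|^{-2/a}=\infty$. For $j\geq1$ choose a finite symmetric set $F_j\subset\Z^d\setminus\{0\}$ such that $D_j=\sum_{k\in F_j}|k|^{-2/a}$ satisfies $E_j:=2^{-jr}D_j^{1-r}\geq j$. The weights $w_{j,k}=2^{-j}D_j^{-1}|k|^{-2/(1-r)}$, $k\in F_j$, satisfy
$$
\sum_k|k|^2w_{j,k}=2^{-j},\qquad\sum_kw_{j,k}^r=E_j.
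$$
Choose increasing integers $n_j\geq2$ with $n_j^{-r}E_j\leq2^{-j}$. Place the mass $w_{j,k}/n_j$ at $\sqrt{n_j}\,k$ for all $j$ and $k\in F_j$, and place the remaining mass at the origin. Let the law of $X_1$ be the convolution of this probability measure with the uniform distribution on $Q$. Then $X_1$ is centered and has finite covariance. The $r$-th powers of the masses are summable, and this property is preserved by convolution, so $h_r(Z_n)$ is finite for all $n$. On the other hand $\eps_{n_j}\geq E_j\geq j$, and \eqref{eq:necessity} gives $h_r(Z_{n_j})\to\infty$.
\end{proof}

\section{Sharp R\'enyi EPIs of order $r\in(0,1)$}\label{sec:epi}

We reduce to radially decreasing densities by the following consequence of the Rogers--Brascamp--Lieb--Luttinger inequality.

\begin{theorem}[\cite{WM14}]\label{thm:rearr}
Let $X_1,\dots,X_n$ be independent, and let $X_1^*,\dots,X_n^*$ be independent vectors whose densities are the symmetric decreasing rearrangements of those of the $X_i$. Then $N_r(X_i^*)=N_r(X_i)$ and $N_r(\sum_iX_i^*)\leq N_r(\sum_iX_i)$.
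\end{theorem}

We use four standard facts.

First, radially decreasing densities are stable under convolution (see, e.g., \cite{LMM19}).

Second, if such densities $g_k$ converge weakly to a continuous density $g$, then $g_k(x)\to g(x)$ for all $x\neq0$. Indeed, $g_k(x)$ lies between the averages of $g_k$ over thin annuli on the two sides of $x$. If in addition $\sup_k\int g_kK<\infty$ for some $K$ with $\int K^{-1/a}<\infty$, then $\int g_k^r\to\int g^r$, by \eqref{eq:holder} and Vitali's theorem.

Third, a vector with a radially decreasing density is distributed as $RW$, where $W$ is uniform on $B_1$ and $R>0$ is independent of $W$. The function $\psi(z)=\EE e^{z\cdot W}$, $z\in\mathbb C^d$, satisfies
\begin{equation}\label{eq:ball}
|\psi(\theta+i\xi)|\leq\psi(\theta)-c\min\{|\xi|^2,1\},\qquad|\theta|\leq1,\ \xi\in\R^d,
\end{equation}
with $c=c(d)>0$. For $\theta=0$ this holds because $W$ has a density. The general case follows by writing $e^{\theta\cdot W}$ as $e^{-1}$ plus a non-negative remainder.

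Fourth, L\'evy's inequalities \cite[Proposition 2.3]{LT91} state that for independent symmetric vectors $X_i$ with sum $S$, both $\PP(\max_i|X_i|>u)$ and $\PP(\max_j|X_1+\cdots+X_j|>u)$ are at most $2\PP(|S|>u)$.

By a \emph{radial family} we mean a finite family of independent vectors $X_i$ with radially decreasing densities $f_i$. Its sum is denoted by $S$, and the density of $S$ by $g$. For a truncation level $L>0$ we put
$$
v_i=\frac1d\,\EE\big[|X_i|^2;|X_i|\leq L\big],\qquad\ell_i=\EE\big[|X_i|^4;|X_i|\leq L\big],\qquad\tau_i=\big\|f_i\one_{\{|x|>L\}}\big\|_r,
$$
and we write $V(L)$, $\ell(L)$ and $T(L)$ for the sums of these quantities over $i$. Note that $v_i^2\leq\ell_i$.

\subsection{A truncated moment-entropy inequality}

The following lemma adapts the proof of the maximum entropy property of $Y_r$ by H\"older's inequality \cite{CHV03,LYZ07} to truncated moments.

\begin{lemma}\label{lem:moment}
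Let $L,M,y>0$ and $\kappa\geq0$, and put
$$
I=\int_{B_L}\Big(y+\frac{|x|^2}2+\kappa|x|^4\Big)^{-1/a}dx+M^{-1/a}.
$$
Then, at the level $L$,
\begin{equation}\label{eq:moment}
\frac d2v_i+\kappa\ell_i+M\tau_i\geq\|f_i\|_r\,I^{-a}-y.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:holder} on $B_L$ with $K=y+|x|^2/2+\kappa|x|^4$, and add the identity $\tau_i^r=(M\tau_i)^r(M^{-1/a})^{1-r}$. H\"older's inequality for sums of two terms gives $\int f_i^r\leq(y+\frac d2v_i+\kappa\ell_i+M\tau_i)^rI^{1-r}$.
\end{proof}

Suppose now that $\nu>0$, and define
$$
J(y)=\int_{\R^d}\Big(y+\frac{|x|^2}2\Big)^{-1/a}dx=\frac{(2\pi)^{d/2}\,\Gamma(\nu)}{\Gamma(1/a)}\,y^{-\nu}.
$$
The density $f$ of $\sqrt t\,Y_r$ gives equality in \eqref{eq:holder} for $K=\nu t+|x|^2/2$, and $\int fK=t/a$. Hence $\|f\|_r=(t/a)J(\nu t)^a$. Together with $N_r(Z)=2\pi r^{-1/(1-r)}$, this proves \eqref{eq:const}. If $N_r(X_i)=t_iN_r(Y_r)$, we take $y=\nu t_i$ in \eqref{eq:moment} and use $u^{-a}\geq1-a(u-1)$ to obtain
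\begin{equation}\label{eq:moment2}
\frac d2v_i+\kappa\ell_i+M\tau_i\geq\frac d2t_i+t_i\Big(1-\frac{I}{J(\nu t_i)}\Big).
\end{equation}
For a suitable choice of $M$ the last term is a gain, which we now estimate.

\begin{lemma}\label{lem:gain}
Fix $\kappa\geq0$ and a number $L$ which is sufficiently large in terms of $d$. Take $M=L^2$ and $y=\nu t$, and put $G=t^{-1}(1-I/J(\nu t))$.
\begin{enumerate}
\item For fixed $r>d/(d+2)$, one has $\liminf_{t\to0}G\geq\kappa\,\EE|Y_r|^4$ if $\kappa>0$.
\item If $r\downarrow d/(d+2)$ and $t\to0$, then $G\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $y\leq1$. For large $L$ the annulus $L<|x|<6L/5$ has volume at least $1$, and $y+|x|^2/2\leq L^2$ on it. So the part of $J(y)$ coming from $|x|>L$ is at least $M^{-1/a}$. The substitution $x=\sqrt t\,z$ gives
$$
G\geq\frac1{J(\nu)}\int_{|z|\leq L/\sqrt t}\frac1t\left[\Big(\nu+\frac{|z|^2}2\Big)^{-1/a}-\Big(\nu+\frac{|z|^2}2+\kappa t|z|^4\Big)^{-1/a}\right]dz.
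$$
The density of $Y_r$ is $(\nu+|z|^2/2)^{-1-1/a}/(aJ(\nu))$, so the first claim follows from Fatou's lemma.

For the second claim, note that $J(y)-I\geq J(1)-|B_L|-1$. As $\nu\to0$ we have $J(1)\to\infty$ and $\nu^\nu\to1$. Therefore $G\geq(1-o(1))\,t^{-1}(\nu t)^\nu\to\infty$.
\end{proof}

We record that $\EE|Y_r|^4$ equals $d(d+2)\nu/(\nu-1)$ for $\nu>1$ and is infinite for $\nu\leq1$. In all cases
\begin{equation}\label{eq:kurtosis}
\EE|Y_r|^4>d(d+2)=\EE|Z|^4.
\end{equation}

\subsection{Sums with at most Gaussian entropy}

\begin{lemma}\label{lem:apriori}
Let $r$ range over a compact subset of $(0,1)$, and consider all radial families with $N_r(S)\leq N_r(Z)$. The laws of the sums $S$ are tight, and there are constants $C$ and $R_0\geq1$ such that
\begin{align}
&\textstyle\sum_i\EE\min\{|X_i|^2,1\}\leq C,\label{eq:ap1}\\
&T(2R)\leq2\|g\one_{\{|x|>R\}}\|_r\quad\text{for }R\geq R_0,\label{eq:ap2}\\
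&T(\delta)\leq C\delta^{-2}\quad\text{for }0<\delta\leq1.\label{eq:ap3}
\end{align}
\end{lemma}

\begin{proof}
Since $g$ is radially decreasing, $|B_{|x|}|\,g(x)^r\leq\int g^r\leq C$. Hence $\PP(|S|>R)\leq CR^{-ad}$, which proves tightness. There is then a fixed $\xi$ with $0<|\xi|\leq1$ such that $\EE e^{i\xi\cdot S}\geq1/2$. By \eqref{eq:ball},
$$
|\EE e^{i\xi\cdot X_j}|\leq1-c|\xi|^2\,\EE\min\{|X_j|^2,1\}.
$$
Taking the product over $j$ gives \eqref{eq:ap1}.

Choose $R_0$ such that $\PP(|S|>R_0)\leq1/8$, and let $R\geq R_0$. By L\'evy's inequalities, the event
$$
A_i=\Big\{\max_{j\neq i}|X_j|\leq2R,\ |S-X_i|\leq R\Big\}
$$
has probability at least $1/2$. It is independent of $X_i$. The events $A_i\cap\{|X_i|>2R\}$ are disjoint, and each of them implies $|S|>R$. Thus \eqref{eq:ap2} follows from \eqref{eq:mink}.

Finally, splitting $\{|x|>\delta\}$ at the radius $2R$ and using \eqref{eq:holder} with $K=1$, we get
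\begin{equation}\label{eq:ap4}
T(\delta)\leq2^{1/r}\Big(T(2R)+|B_{2R}|^a\sum_i\PP(|X_i|>\delta)\Big),\qquad 0<\delta\leq2R.
\end{equation}
With $R=R_0$, inequalities \eqref{eq:ap1} and \eqref{eq:ap2} now give \eqref{eq:ap3}.
\end{proof}

Below we consider sequences of radial families and of orders $r_k$, indexed by $k$. We usually suppress this index. For the $k$-th family, the tail norms $\tau_i$ are taken at the order $r_k$.

\begin{proposition}\label{prop:compact}
Let $r_k\to r\in(0,1)$, and consider radial families with $N_{r_k}(S)\leq N_{r_k}(Z)$. For every sequence $\delta_k\to0$ one has $\limsup_kV(\delta_k)\leq1$. If $V(\delta_k)\to1$ for some such sequence, then for every $L>0$,
\begin{equation}\label{eq:near}
V(L)\to1,\qquad\ell(L)\to0,\qquad T(L)\to0.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:apriori}, $V(\delta_k)$ is bounded and the sums are tight. Consider any subsequence along which $V(\delta_k)\to v\geq1$ and $S$ converges in law. Put $S'=\sum_iX_i\one_{\{|X_i|>\delta_k\}}$, and for fixed $\xi$ let
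$$
\alpha_i=\EE[1-\cos(\xi\cdot X_i);|X_i|\leq\delta_k],\qquad\beta_i=\EE[1-\cos(\xi\cdot X_i);|X_i|>\delta_k].
$$
The characteristic functions of $S$ and $S'$ at $\xi$ are $\prod_i(1-\alpha_i-\beta_i)$ and $\prod_i(1-\beta_i)$. We have $\max_i\alpha_i\to0$ and $\sum_i\alpha_i\to v|\xi|^2/2$, while $\sum_i\beta_i$ is bounded by \eqref{eq:ap1}. Therefore $\prod_i(1-\alpha_i)\to e^{-v|\xi|^2/2}$, and
$$
\Big|\prod_i(1-\alpha_i-\beta_i)-\prod_i(1-\alpha_i)(1-\beta_i)\Big|\leq\sum_i\alpha_i\beta_i\to0.
$$
It follows that $S'$ converges to a symmetric law $\mu$, and that the limit law of $S$ has density $\phi_v\star\mu$, where $\phi_v$ is the density of $\sqrt v\,Z$. The densities $g$ converge to $\phi_v\star\mu$ away from the origin. By Fatou's lemma and Jensen's inequality,
$$
\int\phi^r\geq\int(\phi_v\star\mu)^r\geq\int\phi_v^r=v^{d(1-r)/2}\int\phi^r.
$$
The second inequality is strict unless $\mu$ is a point mass. Hence $v=1$ and $\mu$ is concentrated at the origin. This proves the first assertion.

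Assume now that $V(\delta_k)\to1$. By the above, $S'\to0$ in probability and $g\to\phi$ away from the origin. L\'evy's inequality for $S'$ shows that $\PP(\max_i|X_i|>\delta)\to0$ for every $\delta>0$. By independence, $\sum_i\PP(|X_i|>\delta)\to0$. Choose $\delta_k'\geq\delta_k$ tending to zero so slowly that $\sum_i\PP(|X_i|>\delta_k')\to0$. The first assertion gives $V(\delta_k')\to1$, and thus $V(L)\to1$ and $\ell(L)\to0$.

Fatou's lemma on $B_R$ and the hypothesis give $\limsup_k\int_{|x|>R}g^{r_k}\leq\int_{|x|>R}\phi^r$. By \eqref{eq:ap2} and \eqref{eq:ap4}, $\limsup_kT(L)\leq2^{1+1/r}\|\phi\one_{\{|x|>R\}}\|_r$ for all large $R$. It remains to let $R\to\infty$.
\end{proof}

\subsection{A second-order lower bound near the Gaussian}

For a fixed distribution on the line and $r>1$, Edgeworth expansions of $h_r(Z_n)$ were obtained in \cite{BM18}. We need a one-sided version which is uniform over summands whose densities may be unbounded. Radial monotonicity takes the place of a smoothness assumption, and Cram\'er's exponential tilting provides relative error bounds.

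\begin{lemma}\label{lem:edgeworth}
Fix $L>0$, and let $r$ range over a compact subset of $(0,1)$. For radial families with $|X_i|\leq L$ and $\sum_iv_i=1$, put $\ell=\sum_i\ell_i$ and $\kappa_4=\ell-d(d+2)\sum_iv_i^2$. Then, uniformly as $\ell\to0$,
$$
\frac{N_r(S)}{N_r(Z)}\geq1+\frac{a}{4d}\,\kappa_4-o(\ell).
$$
\end{lemma}

\begin{proof}
Put $\Lambda=\sqrt{\log(1/\ell)}$ and $\rho=\ell^{1/20}$. For $z=\theta+i\xi\in\mathbb C^d$ let $\Phi_j(z)=\EE e^{z\cdot X_j}$ and $\Phi=\prod_j\Phi_j$. The dot product is bilinear. In the first two steps $A$ is an arbitrary fixed number and $|\theta|\leq A\Lambda$.

\emph{Step 1: the Laplace transform.} By rotational symmetry and Taylor's formula,
$$
\Phi_j(z)=1+\tfrac12v_j\,z\cdot z+O\big(\ell_j|z|^4e^{L|\theta|}\big).
$$
Recall that $v_j^2\leq\ell_j$, and note that $e^{L|\theta|}=\ell^{-o(1)}$. Taking logarithms and summing, we obtain
\begin{equation}\label{eq:low}
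\Phi(z)=e^{z\cdot z/2}\big(1+O(\ell^{3/4})\big),\qquad|\xi|\leq1/\rho.
\end{equation}
We also see that $\Phi_j(\theta)\leq2$ for small $\ell$.

For $|\xi|>1/\rho$ write $X_j=R_jW_j$ with $W_j$ uniform on $B_1$. Then $\sum_j\EE R_j^2=d+2$ and $\sum_j\EE R_j^4\leq5\ell$, so that
$$
\sum_j\EE[R_j^2;R_j\leq\rho]\geq d+2-5\ell/\rho^2\geq1.
$$
If $R_j\leq\rho$, then $|R_j\theta|\leq1$ and $\min\{R_j^2|\xi|^2,1\}\geq R_j^2/\rho^2$. Hence \eqref{eq:ball} gives $|\Phi_j(z)|\leq\Phi_j(\theta)-c\rho^{-2}\EE[R_j^2;R_j\leq\rho]$. Taking the product,
\begin{equation}\label{eq:high}
|\Phi(z)|\leq\Phi(\theta)\exp\big(-\tfrac c2\,\ell^{-1/10}\big),\qquad|\xi|>1/\rho.
\end{equation}

\emph{Step 2: the density.} Let $\sigma=\ell^2$. Let $U$ be independent of $S$, with a fixed smooth density supported in $B_1$, and put $\Psi(z)=\EE e^{z\cdot U}$. Let $\tilde g$ be the density of $S+\sigma U$. Fourier inversion for the function $e^{\theta\cdot x}\tilde g(x)$, with the choice $\theta=x$, reads
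$$
e^{|x|^2}\tilde g(x)=(2\pi)^{-d}\int e^{-i\xi\cdot x}\,\Phi(x+i\xi)\,\Psi(\sigma x+i\sigma\xi)\,d\xi.
$$
Let $|x|\leq A\Lambda$. For $|\xi|\leq1/\rho$, the integrand is $e^{|x|^2/2-|\xi|^2/2}(1+O(\ell^{3/4}))$ by \eqref{eq:low}. Since $\int|\Psi(\sigma x+i\sigma\xi)|\,d\xi=O(\sigma^{-d})$, the remaining frequencies contribute $O(\ell\, e^{|x|^2/2})$ by \eqref{eq:high}. Thus $\tilde g=\phi\,(1+O(\ell^{3/4}))$ on $B_{A\Lambda}$.

As $g$ is radially decreasing, for $|x|\geq\sigma$ we have
$$
\tilde g(x+\sigma x/|x|)\leq g(x)\leq\tilde g(x-\sigma x/|x|).
$$
Since $A$ is arbitrary, we conclude that
\begin{equation}\label{eq:llt}
g=\phi\,\big(1+O(\ell^{3/4})\big)\quad\text{on }E=\{\sigma\leq|x|\leq A\Lambda\},\qquad\PP(|S|<\sigma)\leq\int_{B_{2\sigma}}\tilde g=O(\ell^2).
\end{equation}

\emph{Step 3: the linear term.} We claim that, for a sufficiently large $A$,
\begin{equation}\label{eq:linear}
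\EE\big[e^{(1-r)|S|^2/2};|S|\leq A\Lambda\big]\geq r^{-d/2}\Big(1+\frac{a^2}8\kappa_4\Big)-o(\ell).
\end{equation}
Choose $A_1$ such that $\PP(\sqrt a\,|Z|>A_1\Lambda)=O(\ell^2)$, and let $|\theta|\leq A_1\Lambda$. By rotational symmetry,
$$
\Phi_j(\theta)\geq1+\frac{v_j|\theta|^2}2+\frac{\ell_j|\theta|^4}{8d(d+2)}.
$$
Using $\log(1+u)\geq u-u^2/2$ for $u\geq0$, and then $e^u\geq1+u$, we get
$$
\Phi(\theta)\geq e^{|\theta|^2/2}\Big(1+\frac{\kappa_4|\theta|^4}{8d(d+2)}-O(\ell^{3/2}\Lambda^8)\Big).
$$
By \eqref{eq:low} and Chernoff's bound in each coordinate, $\PP(|S|>A\Lambda)\leq4d\,\ell^{A^2/(2d)}$. If $A$ is large in terms of $A_1$, it follows that
$$
\EE\big[e^{\theta\cdot S};|S|>A\Lambda\big]\leq\Phi(2\theta)^{1/2}\,\PP(|S|>A\Lambda)^{1/2}=O(\ell^2).
$$
Now $e^{(1-r)|x|^2/2}=\EE e^{\Theta\cdot x}$ for $\Theta=\sqrt{1-r}\,Z$. Moreover $\EE[e^{|\Theta|^2/2}F(\Theta)]=r^{-d/2}\EE F(\sqrt a\,Z)$ for bounded $F$. We integrate the last two estimates against the law of $\Theta$ over $B_{A_1\Lambda}$. Since $\EE|\sqrt a\,Z|^4=a^2d(d+2)$ and $\kappa_4=O(\ell)$, this proves \eqref{eq:linear}.

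\emph{Step 4: conclusion.} By \eqref{eq:llt} and Taylor's formula,
$$
\int g^r\geq\int_Eg^r=(1-r)\int_E\phi^r+r\int_E\phi^{r-1}g+O(\ell^{3/2}).
$$
For large $A$ we have $\int_E\phi^r=\int\phi^r-O(\ell^2)$, and $\int\phi^r=(2\pi)^{d(1-r)/2}r^{-d/2}$. Hence \eqref{eq:llt} and \eqref{eq:linear} give
$$
\int g^r\geq\Big(1+\frac{ra^2}8\kappa_4-o(\ell)\Big)\int\phi^r.
$$
The lemma follows on raising both sides to the power $2/(d(1-r))$.
\end{proof}

We now restore the tails. The important point is that they enter the lower bound with a large coefficient.

\begin{proposition}\label{prop:local}
Let $d/(d+2)\leq r_k\to r<1$. Put $a=(1-r)/r$ and $\gamma=ad(d+2)/8$, and let $0\leq\kappa<a/8$. If $L$ is sufficiently large in terms of $d,r,\kappa$, then every sequence of radial families satisfying \eqref{eq:near} at the level $L$ obeys, for all large $k$,
$$
\frac d2\cdot\frac{N_{r_k}(S)}{N_{r_k}(Z)}\geq\sum_i\Big(\frac d2v_i+\kappa\ell_i+L^2\tau_i-\gamma v_i^2\Big).
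$$
\end{proposition}

\begin{proof}
We omit $L$ from the notation $V,\ell,T$. The positive constants $c,C$ depend only on $d$ and $r$. All estimates hold for $k$ large, depending on $L$ and on the sequence.

Let $p_i=\PP(|X_i|>L)$, and let $b_i$ be the supremum of $f_i$ outside $B_L$. By monotonicity $\ell_i\geq b_i\int_{B_L}|x|^4dx$. Also $p_i\leq b_i^{1-r_k}\tau_i^{r_k}\leq b_i+\tau_i$. Therefore
\begin{equation}\label{eq:mass}
p:=\sum_ip_i\leq CL^{-4}\ell+T\to0.
\end{equation}

Let $\bar X_i$ be independent, with $\bar X_i$ distributed as $X_i$ conditioned on $|X_i|\leq L$. Let $\bar S$ be their sum, and let $\bar g$ and $\bar\mu_i$ be the density of $\bar S$ and the law of $\bar S-\bar X_i$. The covariance of $\bar S$ is $\bar V$ times the identity, with $V\leq\bar V\to1$. We apply Lemma \ref{lem:edgeworth} to the vectors $\bar X_i/\sqrt{\bar V}$. Their second and fourth moments are $dv_i$ and $\ell_i$ up to factors $1+o(1)$, uniformly in $i$. Since $\sum_iv_i^2\leq\ell$, we obtain
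\begin{equation}\label{eq:bulk}
\frac d2\cdot\frac{N_{r_k}(\bar S)}{N_{r_k}(Z)}\geq\Xi:=\frac d2V+\frac a8\ell-\gamma\sum_iv_i^2-o(\ell),\qquad\Xi\to\frac d2.
\end{equation}

By \eqref{eq:low}, $\EE e^{|\bar S|}\leq C$. So \eqref{eq:holder} with $K=e^{|x|}$ yields
$$
\int\bar g^{r_k}\leq C,\qquad s:=\big\|\bar g\one_{\{|x|>L/2\}}\big\|_{r_k}\leq Ce^{-L/4}.
$$
For large $L$, Chebyshev's inequality gives $\bar\mu_i(B_{L/2})\geq1/2$. The function
$$
u=\sum_i\big(f_i\one_{\{|x|>L\}}\big)\star\big(\bar\mu_i|_{B_{L/2}}\big)
$$
vanishes on $B_{L/2}$, and $\|u\|_{r_k}\geq T/2$ by \eqref{eq:mink}. Keeping only the outcomes in which at most one summand leaves $B_L$, we see that $g\geq(1-p)(\bar g+u)$. We apply \eqref{eq:mink} outside $B_{L/2}$. Since $s+T/2\leq Ce^{-L/4}$ for large $k$, concavity gives
$$
\int(\bar g+u)^{r_k}-\int\bar g^{r_k}\geq(s+T/2)^{r_k}-s^{r_k}\geq ce^{cL}T.
$$
Hence $\int g^{r_k}\geq(1-p+ce^{cL}T)\int\bar g^{r_k}$. We raise this to the power $2/(d(1-r_k))\geq1$, and use Bernoulli's inequality, \eqref{eq:mass} and \eqref{eq:bulk}. The result is
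$$
\frac d2\cdot\frac{N_{r_k}(S)}{N_{r_k}(Z)}\geq\Xi-CL^{-4}\ell+(ce^{cL}-C)T.
$$
It suffices to take $L$ so large that $CL^{-4}<a/8-\kappa$ and $ce^{cL}-C\geq L^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

If the $X_i$ are copies of $Y_r$, then $N_r(\sum_iX_i)/\sum_iN_r(X_i)=N_r(Z_n)/N_r(Y_r)$. This tends to $c_{r,d}$ by Theorem \ref{thm:clt}, so the constant cannot be improved in either statement.

Suppose that one of the two statements is false, and take a sequence of counterexamples to \eqref{eq:sharp}, of orders $r_k$. All the entropies involved are finite, because $N_{r_k}(X_i)\leq N_{r_k}(S)$ by \eqref{eq:mink}. By Theorem \ref{thm:rearr} and scaling, we may assume that the families are radial and that
$$
t_i=\frac{N_{r_k}(X_i)}{N_{r_k}(Y_{r_k})},\qquad\sum_it_i=1,\qquad N_{r_k}(S)<N_{r_k}(Z).
$$
If the first statement fails, we can take $r_k=r$ fixed and $\max_it_i\to0$. If the second fails, we can take $r_k\downarrow r=d/(d+2)$, and then $\max_it_i\leq c_{r_k,d}\to0$ automatically. Let $a_k,\nu_k,J_k$ correspond to $r_k$, and let $a,\gamma$ correspond to $r$. In both cases the formula for $J$ shows that
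$$
\eta_k:=\max_i\frac1{J_k(\nu_kt_i)}\to0.
$$

We first show that the sums are close to Gaussian. Fix $\delta\in(0,1)$, and apply \eqref{eq:moment2} with $L=\delta$, $M=\delta^3$ and $\kappa=0$. Then $I\leq J_k(\nu_kt_i)+\delta^{-3/a_k}$, and summing over $i$ gives
$$
\frac d2V(\delta)+\delta^3T(\delta)\geq\frac d2-\delta^{-3/a_k}\eta_k.
$$
By \eqref{eq:ap3}, $\liminf_kV(\delta)\geq1-C\delta$. Hence $\liminf_kV(\delta_k)\geq1$ if $\delta_k\to0$ slowly enough. Proposition \ref{prop:compact} now shows that \eqref{eq:near} holds for every $L$.

Next we compare the second-order terms. In the first case, \eqref{eq:kurtosis} allows us to choose $\kappa\in(0,a/8)$ with $\kappa\,\EE|Y_r|^4>\gamma$. In the second case take $\kappa=0$. Fix $L$ large enough for Lemma \ref{lem:gain} and Proposition \ref{prop:local}. By \eqref{eq:moment2} and Lemma \ref{lem:gain}, there is $q>1$ such that, for all large $k$ and all $i$,
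\begin{equation}\label{eq:each}
\frac d2v_i+\kappa\ell_i+L^2\tau_i\geq\frac d2t_i+\gamma q^2t_i^2.
\end{equation}
We claim that, for all large $k$ and all $i$,
\begin{equation}\label{eq:final}
\frac d2v_i+\kappa\ell_i+L^2\tau_i-\gamma v_i^2\geq\frac d2t_i.
\end{equation}
If $v_i\leq qt_i$, this follows from \eqref{eq:each}. If $v_i>qt_i$, we use $\max_iv_i\leq\ell(L)^{1/2}\to0$ to get
$$
\frac d2v_i-\gamma v_i^2\geq\frac d{2q}v_i\geq\frac d2t_i.
$$
Summing \eqref{eq:final} over $i$ and applying Proposition \ref{prop:local}, we obtain $N_{r_k}(S)\geq N_{r_k}(Z)$ for large $k$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:critical}}

For the lower bounds it suffices, by Theorem \ref{thm:rearr} and scaling, to consider radial families with $N_r(S)=N_r(Z)$.

\emph{The order $r=d/(d+2)$.} Here $a=2/d$ and $\|f_i\|_r=N_r(X_i)$. Put $\omega=(2\pi)^{d/2}/\Gamma(d/2)$, so that Lebesgue measure becomes $\omega s^{d/2-1}ds$ in the variable $s=|x|^2/2$. For each $n$ take any radial family of $n$ vectors normalized as above. Apply Lemma \ref{lem:moment} with
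$$
L=\delta_n=\frac1{\log\log n},\qquad M=\delta_n^3,\qquad\kappa=0,\qquad y=\frac1{n\log n}.
$$
Then $I=(1+o(1))\,\omega\log n$. By \eqref{eq:ap3} and Proposition \ref{prop:compact},
$$
I^{-2/d}\sum_iN_r(X_i)\leq\frac d2V(\delta_n)+\delta_n^3T(\delta_n)+ny\leq\frac d2+o(1).
$$
Therefore
\begin{equation}\label{eq:crit}
c_{r,d}(n)\geq(1-o(1))\,\frac2d\,N_r(Z)\,(\omega\log n)^{-2/d}.
\end{equation}

For the converse, let $X_1,\dots,X_n$ be i.i.d.\ with density proportional to $(1+|x|^2/2)^{-1-d/2}$ on $B_{\sqrt n}$. Their covariance is $\sigma_n^2$ times the identity, and $\sigma_n\to\infty$. By the equality case of \eqref{eq:holder},
$$
N_r(X_1)=\Big(1+\frac d2\sigma_n^2\Big)\Big(\int_{B_{\sqrt n}}(1+|x|^2/2)^{-d/2}dx\Big)^{2/d}=(1+o(1))\,\frac d2\,\sigma_n^2\,(\omega\log n)^{2/d}.
$$
The summands of $S/(\sigma_n\sqrt n)$ are bounded by $1/\sigma_n$. So this vector converges in law to $Z$, and its exponential moments stay bounded. By the second fact stated after Theorem \ref{thm:rearr}, with $K=e^{|x|}$, we get $N_r(S)=(1+o(1))\,n\sigma_n^2N_r(Z)$. Thus \eqref{eq:crit} is asymptotically an equality. It remains to insert $N_r(Z)=2\pi(1+2/d)^{1+d/2}$.

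\emph{The orders $r<d/(d+2)$.} Now $2/a<d$. In Lemma \ref{lem:moment} with $L=M=1$ and $\kappa=0$, the integral $I$ therefore stays bounded as $y\to0$. By Lemma \ref{lem:apriori},
$$
\sum_iN_r(X_i)^\alpha=\sum_i\|f_i\|_r\leq C\big(V(1)+T(1)\big)\leq C'.
$$
This is the stated inequality, and H\"older's inequality gives $c_{r,d}(n)\geq cn^{1/\alpha-1}$.

Conversely, let each $X_i$ be uniform on $B_1$ with probability $1/n$, and uniform on $B_{1/n}$ otherwise. Then $N_r(X_i)^\alpha\geq c/n$. Also $\EE e^{|S|}\leq(e^{1/n}+e/n)^n\leq C$, so $N_r(S)\leq C$ by \eqref{eq:holder}. Hence $c_{r,d}(n)\leq Cn^{1/\alpha-1}$. \qed

\section{The conjecture of Wang and Madiman}\label{sec:wm}

As in \cite{JLPP19}, we show that the conjectured minimizer is not a stationary point. Below order one the obstruction lies in the tail, where the sum is large because of a single summand.

\begin{proof}[Proof of Theorem \ref{thm:wm}]
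Let $f$ be the density of $Y_r$, let $g=f^{\star n}$, and put $S'=Y^{(2)}+\cdots+Y^{(n)}$. Singling out the summand of largest norm, we have
$$
g(x)=n\,\EE\Big[f(x-S');\ |x-S'|\geq\max_{2\leq j\leq n}|Y^{(j)}|\Big].
$$
On the event in question $|x-S'|\geq|x|/n$, so $f(x-S')/f(x)$ is bounded there. This ratio tends to $1$ almost surely as $|x|\to\infty$. By dominated convergence $g(x)/f(x)\to n$, and Fatou's lemma gives
\begin{equation}\label{eq:bigjump}
\EE\,g(x+S')^{r-1}\geq(1-o(1))\,n^{r-1}f(x)^{r-1},\qquad|x|\to\infty.
\end{equation}

Let $\chi=\one_{\{|x|>R\}}$, $p=\int\chi f$ and $q=\int\chi f^r$. Note that $p=o(q)$ as $R\to\infty$. Consider the densities $f_\eps=(1-\eps\chi)f/(1-\eps p)$ and $g_\eps=f_\eps^{\star n}$. Near $\eps=0$ the ratios $f_\eps/f$ and $g_\eps/g$ have derivatives in $\eps$ which are bounded uniformly in $x$. We may therefore differentiate under the integral sign, and \eqref{eq:bigjump} yields, as $R\to\infty$,
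\begin{align*}
\frac1r\,\frac d{d\eps}\Big|_{\eps=0}\log\frac{\int g_\eps^r}{\int f_\eps^r}
&=(n-1)p+\frac q{\int f^r}-\frac n{\int g^r}\int\chi(x)f(x)\,\EE\,g(x+S')^{r-1}dx\\
&\leq q\Big(\frac1{\int f^r}-\frac{n^r}{\int g^r}+o(1)\Big).
\end{align*}
By the maximum entropy property of $Y_r$, we have $\int g^r\leq n^{d(1-r)/2}\int f^r<n^r\int f^r$. The derivative is thus negative for large $R$. For small $\eps>0$, i.i.d.\ vectors with density $f_\eps$ have a smaller ratio $N_r(\sum_iX_i)/N_r(X_1)$ than copies of $Y_r$. This ratio is scale invariant, which proves the first statement.

For the second statement, the vector $\sum_i\sqrt{t_i}\,Y^{(i)}$ has identity covariance and a radially decreasing density. By Lindeberg's theorem it converges in law to $Z$ as $\max_it_i\to0$. The second fact stated after Theorem \ref{thm:rearr}, with $K=1+|x|^2$, shows that its entropy power tends to $N_r(Z)$. On the other hand, Theorem \ref{thm:main} gives $N_r(\sum_iX_i)\geq N_r(Z)$ once $\max_it_i\leq\lambda$.
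\end{proof}

\begin{remark}
Theorem \ref{thm:wm} explains why Theorem \ref{thm:main} cannot be proved by replacing each summand with a Student vector of the same entropy. Student vectors determine the optimal constant, but for $n\geq2$ summands of equal entropy they are never minimizers.
\end{remark}

\end{document}
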